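\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\cu}{\Sigma}
\newcommand{\tcu}{\tilde{\Sigma}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\Bbo}{\mathbf{B}^\circ}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Ub}{\bm{U}}
\newcommand{\Hit}{\bm{h}}
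\newcommand{\gfr}{\mathfrak{g}}
\newcommand{\tfr}{\mathfrak{t}}
\newcommand{\cfr}{\mathfrak{c}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\pfr}{\mathfrak{p}}
\newcommand{\ufr}{\mathfrak{u}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Calabi--Yau orbifolds and Hitchin systems over the whole Hitchin base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Away from a discriminant, the Hitchin system of a simple adjoint group is known to be the intermediate Jacobian fibration of a family of quasi-projective Calabi--Yau orbifolds. We remove the restriction to the complement of the discriminant. The periods of the family extend the intermediate Jacobian fibration to the entire Hitchin base. This extension is an open subset of the Hitchin system, and its ring of theta functions recovers the full moduli space of semistable Higgs bundles, with all its singular fibers. The result holds for every isogeny type and every genus at least two, and a Deligne cohomology version gives every degree. We also determine the intermediate Jacobian of each singular member of the family.
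\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\cu$ be a compact Riemann surface of genus $g\geq 2$ and $G$ a connected complex Lie group with simple Lie algebra. For $d\in\pi_1(G)$, the moduli space of semistable $G$-Higgs bundles of degree $d$ is an algebraic integrable system (\cite{Hit1})
\[
\Hit:\M^d\to\Bb .
\]
It has been known since \cite{DDD}, \cite{DDP} that general Hitchin fibers arise as intermediate Jacobians of non-compact Calabi--Yau threefolds. For arbitrary Dynkin type, Beck (\cite{Beck1}, \cite{Beck2}) uses a family $\bm\pi:\X\to\Bb$ of quasi-projective Gorenstein threefolds $X_b$. They carry an action of a group $\Cc$ of graph automorphisms and $\Cc$-invariant volume forms $\Omega_b$. For adjoint $G$, Theorem 1 of \cite{Beck2} identifies the intermediate Jacobian fibration of the orbifolds $[X_b/\Cc]$ with $\M^0$ over the open set $\Bbo\subset\Bb$ of sections transversal to the discriminant. Simply-connected groups are treated there by duality. In this paper we recover the entire Hitchin system, for every $G$, from the same family.

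The isomorphism cannot hold verbatim over $\Bb-\Bbo$. For example, the intermediate Jacobian of $X_0$ is a point, whereas $\Hit^{-1}(0)$ is the global nilpotent cone. One has to use the family together with its volume forms.

The boundary of $X_b$ at infinity is a bundle of spherical space forms over $\cu$, and its third integral cohomology contains $H^1(\cu,\pi_1(G))$. Let
\[
\Gamma_{G,b}\subset H^3_\Cc(X_b,\Z)/\text{torsion}
\]
consist of the classes whose restriction to infinity lies in this subgroup. For adjoint $G$ this is no condition. We set
\begin{equation}\label{eq:J2}
J^2_G([X_b/\Cc])=H^3_\Cc(X_b,\C)/\big(F^2H^3_\Cc(X_b,\C)+\Gamma_{G,b}\big),\qquad b\in\Bb .
\end{equation}
The groups $\Gamma_{G,b}$ are the stalks of a sheaf $\Gamma_G$ on $\Bb$. A local section $\gamma$ of $\Gamma_G$ has a period
\[
\Pi_\gamma(b)=\int_{X_b}\gamma\cup[\Omega_b]
\]
at the points $b\in\Bbo$ of its domain. In Section \ref{s:hitchin} we prove:

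\begin{thm}\label{thm:main}
Let $g\geq2$ and let $G$ be simple, of any Dynkin type and any isogeny type.
\begin{enumerate}[label=\roman*)]
\item The periods extend holomorphically across $\Bb-\Bbo$, and $\gamma\mapsto d\Pi_\gamma$ embeds the \'etal\'e space of $\Gamma_G$ as a closed Lagrangian submanifold of $T^*\Bb$. The quotient
\[
\Jc_G:=T^*\Bb/\Gamma_G\to\Bb
\]
extends the intermediate Jacobian fibration from $\Bbo$ to $\Bb$. There is an open embedding $\Jc_G\hookrightarrow\M^0$ over $\Bb$ which is symplectic up to a constant factor. Its image is Zariski-open, meets every Hitchin fiber, and has complement of codimension at least two.
\item For every $b\in\Bb$, the intermediate Jacobian $J^2_G([X_b/\Cc])$ is the quotient of the algebraic group $\Jc_{G,b}$ by its unipotent radical. If $X_b$ is smooth, then $J^2_G([X_b/\Cc])=\Jc_{G,b}=\Hit^{-1}(b)$.
\item Let $\Theta$ be a symmetric algebraic line bundle on $\Jc_G$ whose restrictions to the fibers over $\Bbo$ are ample, with Chern class proportional to the cup product of $X_b$. Such line bundles exist, and for each of them
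\[
\M^0\;\cong\;\Proj\bigoplus_{k\geq0}H^0(\Jc_G,\Theta^k)\qquad\text{over the whole of }\Bb .
\]
\end{enumerate}
\end{thm}

The algebraic structure on $\Jc_G$ in ii) and iii) is intrinsic. It is the unique one which extends that of the polarized abelian scheme over $\Bbo$. Thus the right-hand side in iii) is built from the Calabi--Yau family alone.

Theorem \ref{thm:deligne} gives the same description of $\M^d$ for all $d\in\pi_1(G)$, with a Deligne cohomology fibration in place of $\Jc_G$. The Higgs bundles outside these open sets are obtained through $\Proj$. We do not interpret them as objects on an individual threefold $X_b$.

The proof rests on a local observation. The derivatives of the periods of the Slodowy slice are exactly the kernel of the exponential map of the regular centralizer, also over the discriminant (Lemma \ref{lem:exp}). We combine this with a computation of $H^3_\Cc(X_b,\Z)$ for all $b$ (Proposition \ref{p:eqcoh}). To pass from $\Jc_G$ to $\M^0$, we show that the complement contains no divisor, and that the determinant line bundle is given by the cup product.

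\subsection{Relation to other works}
The threefolds go back to \cite{Sz}, \cite{DDD} and \cite{DDP}, and we use them in the form given in \cite{Beck2}. The comparison theorems of \cite{DDP}, \cite{Beck1}, \cite{Beck2} and \cite{BDW}, and the meromorphic version in \cite{LL}, all concern the complement of a discriminant. The Leray spectral sequence and the simultaneous resolution are used below as in \cite{DDP}. In the physics literature, \cite{AHK} and \cite{AHKS} propose to match degenerating intermediate Jacobians with Hitchin systems by means of limiting mixed Hodge structures.

Over $\Bbo$, the presentation of a Calabi--Yau integrable system as a quotient of $T^*\Bb$ is the idea of Donagi and Markman \cite{DM}. Quotients of $T^*\Bb$ acting on Lagrangian fibrations with singular fibers are studied in \cite{AF} and \cite{dCKS}. The point of Theorem \ref{thm:main} i) is that the lattice is the third cohomology of the singular threefolds. On the Hitchin side we rely on the theory of regular centralizers (\cite{DG}, \cite{Ngo}) and on the foundational results of \cite{dCFFM}. The estimates in Section \ref{ss:codim} are close to Ng\^o's results on endoscopic loci and on the density of regular Higgs fields \cite{Ngo}. We prove them directly, since we need the canonical twist in every genus $g\geq2$.

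Our proof does not use the earlier comparison theorems. It also shows that the isomorphism $H^3_\Cc(X_b,\Z)\cong H^3(X_b,\Z)^\Cc$ of \cite[Proposition 4]{Beck2} has to be read modulo torsion. This does not affect intermediate Jacobians.

\subsection{Outline}
Section \ref{s:local} treats the cohomology of Slodowy slices and its relation to regular centralizers. In Section \ref{s:cy} we compute the integral equivariant cohomology, the periods and the mixed Hodge structure of every member of the family. Section \ref{s:hitchin} contains the comparison with Higgs bundles and the proofs of both theorems.

\section{Local preparations}\label{s:local}
\subsection{Folding and Slodowy slices}
Write $\gfr=\Lie(G)$ as $\gfr_h^\Cc$, where $\gfr_h$ is simply-laced and $\Cc$ is a group of graph automorphisms. If $\gfr$ is simply-laced, then $\Cc=1$. The other cases are
\[
\begin{array}{c|cccc}
\gfr&\mathrm C_k&\mathrm B_k&\mathrm F_4&\mathrm G_2\\ \hline
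\gfr_h&\mathrm A_{2k-1}&\mathrm D_{k+1}&\mathrm E_6&\mathrm D_4\\
\Cc&\Z/2&\Z/2&\Z/2&S_3
\end{array}
\]
Objects attached to $\gfr_h$ carry the index $h$. Let $r$ be the rank of $\gfr$, $R$ its root system and $q:\tfr\to\cfr=\tfr/W$ the quotient map. We have $\tfr=\tfr_h^\Cc$, $W=W_h^\Cc$ and $\cfr=\cfr_h^\Cc$. The roots, resp.\ simple roots, of $\gfr$ are the restrictions of those of $\gfr_h$ (see \cite[\S2]{BDW}). The coweight and coroot lattices are $\Lambda=\Lambda_h^\Cc$ and $Q=Q_h^\Cc$. If $\Lambda_G$ is the cocharacter lattice of $G$, then
\[
\pi_1(G)=\Lambda_G/Q,\qquad Z:=Z(G)=\Lambda/\Lambda_G .
\]
We identify $\gfr_h$ and $\gfr$ with their duals by the invariant form $(\ ,\ )$ for which the roots of $\gfr_h$ have square $2$.

Let $S_h\subset\gfr_h$ be a subregular Slodowy slice and $\sigma_h:S_h\to\cfr_h$ the restriction of the adjoint quotient. This map is equivariant for $\C^*\times\Cc$. Here $\C^*$ acts with positive weights on $S_h$ and with weight $2$ on $\tfr_h$, and $\Cc$ acts through outer automorphisms preserving the slice. Let $S\to\cfr$ be the restriction of $\sigma_h$ to $\cfr$. By \cite[\S8.8]{Slo1}, it is isomorphic to the subregular slice of the Langlands dual of $\gfr$. So the family that we attach to $G$ is the one labelled in \cite{Beck2} by the dual Dynkin diagram; this is the convention of \cite{Beck1} and \cite{BDW}.

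We write $S_c=\sigma_h^{-1}(c)$ and use the following classical properties of Grothendieck's simultaneous resolution $\tilde S_h\to\tfr_h$ (\cite{Slo1}, \cite{Slo2}, \cite{Yam}; see also \cite[\S2]{Beck2}).
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} It is smooth and topologically trivial. Its fibers $\tilde S_t$ have cohomology only in degrees $0$ and $2$. The line bundles on the flag variety give $\Cc$-compatible identifications $H^2(\tilde S_t,\Z)=\Lambda_h$ and $H^2_c(\tilde S_t,\Z)=Q_h$, and the intersection form is $-(\ ,\ )$.
\item\label{S2} The map $\psi_t:\tilde S_t\to S_{q_h(t)}$ is the minimal resolution of a surface with Du Val singularities. The exceptional curves form a base of the root system $R_{h,t}=\{\alpha\mid\alpha(t)=0\}$. For regular $t$ and $w\in W_h$, the map $\psi_{wt}^{-1}\psi_t$ induces $w$ on $\Lambda_h$.
\item\label{S3} The Kostant--Kirillov form induces a $\Cc$-invariant relative symplectic form $\omega$ of weight $2$. Its class in $H^2(\tilde S_t,\C)=\tfr_h$ is a fixed non-zero multiple of $t$.
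\end{enumerate}

\subsection{Cohomology of the fibers}\label{ss:infinity}
We first note that $\sigma_h$ is trivial at infinity. Choose a proper, $S^1\times\Cc$-invariant function $\varrho:S_h\to\R_{\geq0}$ which is homogeneous of degree one for $\R_{>0}\subset\C^*$ and smooth away from the fixed point. Then $(\sigma_h,\varrho)$ is a submersion near the compact set $\partial S_0=S_0\cap\{\varrho=1\}$. After rescaling, for each bounded open $V\subset\cfr_h$ it is a proper submersion over $V\times[\varrho_0,\infty)$ for some $\varrho_0$.

So, locally on the base and $\Cc$-equivariantly, $\sigma_h$ is the union of a proper map and a trivial family with fiber $\partial S_0\times[\varrho_0,\infty)$. In particular, the ordinary and equivariant direct images of constant sheaves commute with base change. The boundary $\partial S_c\cong\partial S_0$ is a spherical space form. It has $H^1(\partial S_c,\Z)=0$ and $H^2(\partial S_c,\Z)=\Lambda_h/Q_h$.

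Define the constructible sheaves
\[
\Lc_h=(q_{h*}\Lambda_h)^{W_h}\ \text{ on }\cfr_h,\qquad \Lc=(q_*\Lambda)^W\ \text{ on }\cfr .
\]
The stalk of $\Lc$ at $q(t)$ is $\Lambda^{W_t}=\{\mu\in\Lambda\mid\alpha(\mu)=0\text{ whenever }\alpha(t)=0\}$, and likewise for $\Lc_h$.

\begin{lem}\label{lem:fibers}
We have $R^0\sigma_{h*}\Z=\Z$ and $R^2\sigma_{h*}\Z=\Lc_h$, and the other direct images vanish. Restriction to infinity is the projection $\Lc_h\to\Lambda_h/Q_h$. Over $\cfr$, we have $\Lc_h^\Cc=\Lc$, and $H^1(\Cc,-)$ vanishes on all stalks of $\Lc_h$.
\end{lem}
\begin{proof}
Let $c=q_h(t)$ and let $E\subset\tilde S_t$ be the exceptional locus, a disjoint union of trees of spheres. Then $H^1(S_c,\Z)=0$, and there is an exact sequence
\[
0\to H^2(S_c,\Z)\to\Lambda_h\to H^2(E,\Z)\to H^3(S_c,\Z)\to0 .
\]
A base of $R_{h,t}$ extends to a base of $R_h$. By \ref{S2}, the middle map is therefore onto, with kernel $\Lambda_h^{W_{h,t}}$. Pullback gives a map $R^2\sigma_{h*}\Z\to q_{h*}\Lambda_h$. Its image is $W_h$-invariant over the regular locus by \ref{S2}, hence everywhere. So it is an isomorphism onto $\Lc_h$. Restriction to infinity is the cokernel of $H^2_c(\tilde S_t,\Z)\to H^2(\tilde S_t,\Z)$, which gives the second claim.

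Now let $t\in\tfr$. The description of the stalks gives $\Lc_h^\Cc=\Lc$. After conjugating $t$ by $W$, the system $R_{h,t}$ is generated by a $\Cc$-stable set of simple roots. The remaining fundamental coweights form a basis of $\Lambda_h^{W_{h,t}}$ which is permuted by $\Cc$. The first cohomology of a finite group with values in a permutation lattice vanishes.
\end{proof}

\subsection{Periods and regular centralizers}
A local section $\gamma$ of $\Lc$ is a locally constant, $W$-equivariant function with values in $\Lambda$. Hence $t\mapsto(\gamma(t),t)$ descends to a local holomorphic function $\varphi_\gamma$ on $\cfr$. By \ref{S1} and \ref{S3}, it is a constant multiple of the fiberwise period $c\mapsto\int_{S_c}\gamma\cup[\omega]$. Let $\partial:\Lc\to\Lambda/Q\to Z$ be the map induced by restriction to infinity.

Let $J\to\cfr$ be the regular centralizer of $G$, and $\chi:\gfr\to\cfr$ the adjoint quotient. This is the smooth commutative group scheme whose fiber at $\chi(x)$ is $Z_G(x)$ for regular $x\in\gfr$ (\cite[\S2.1]{Ngo}). We recall two results of Kostant \cite{Kos}. The gradients of $r$ basic invariant polynomials at $x$ centralize $x$, and they are independent exactly when $x$ is regular. The centralizer of a regular element in the adjoint group is connected. The first result identifies $\Lie J$ with $\Omega^1_\cfr$.

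\begin{lem}\label{lem:exp}
The sequence of sheaves in the analytic topology
\[
0\to\Lc\xrightarrow{\ (d\varphi,\partial)\ }\Omega^1_\cfr\oplus Z\longrightarrow J\to0,\qquad (v,z)\mapsto\exp(2\pi iv)\exp(-2\pi iz),
\]
is exact. It remains exact after any holomorphic base change, if $\Lc$ is pulled back as a sheaf of groups and $\Omega^1_\cfr$, $J$ as group spaces.
\end{lem}
\begin{proof}
The second map is a homomorphism $T^*\cfr\times Z\to J$ of group spaces over $\cfr$ and a local biholomorphism. It is surjective because $J/Z$ has connected fibers. So its kernel is \'etale over $\cfr$, and it suffices to determine the germs of sections $(v,z)$ of the kernel at a point $q(t)$.

The form $q^*v$ is a $W_t$-equivariant holomorphic map from a ball around $t$ to $\tfr^*=\tfr$. At a regular point $t'$, its value is the element of $\Lie J_{q(t')}=\tfr$ defined by $v$. Thus $(v,z)$ lies in the kernel if and only if $q^*v$ takes values in the coset $z\subset\Lambda$ on a dense open set. This means that $q^*v$ is a constant $\gamma\in\Lambda^{W_t}$ with $\partial\gamma=z$. Equivalently, $(v,z)=(d\varphi_\gamma,\partial\gamma)$.
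\end{proof}

\section{The orbifolds over the discriminant}\label{s:cy}
\subsection{Cameral curves and threefolds}
Let $K$ be the canonical bundle of $\cu$ and $L$ a square root of it. Homogeneous generators of $\C[\tfr]^W$, of degrees $2=d_1<d_2\leq\dots\leq d_r$, identify $\Ub=K\times_{\C^*}\cfr$ with $\bigoplus_jK^{d_j}$. The Hitchin base $\Bb=H^0(\cu,\Ub)$ has dimension $n=(g-1)\dim G$. By Serre duality,
\[
V_b:=T_b^*\Bb=H^1(\cu,\Ub^*\otimes K).
\]
For $b\in\Bb$, let $p:\tcu_b\to\cu$ be the cameral curve, the pullback of $K\otimes\tfr\to\Ub$ along $b$. It may be singular or non-reduced. It carries the tautological section $\lambda$ of $\tfr\otimes p^*K$.

The family $\X$ is the pullback of $L\times_{\C^*}S\to\Ub$ along the evaluation map $\cu\times\Bb\to\Ub$. Let $\pi_b:X_b\to\cu$ be the projection. The volume form $\Omega_b$ is $\omega\wedge dz$ in a local coordinate $z$ on $\cu$. For $b\in\Bbo$, both $X_b$ and $\tcu_b$ are smooth (\cite[\S3]{Beck2}).

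Pulling back $L\times_{\C^*}\tilde S_h$ to $\tcu_b$ gives a smooth morphism $\tilde X_b\to\tcu_b$ and a proper morphism $\psi:\tilde X_b\to X_b$. With a Hermitian metric on $L$, Section \ref{ss:infinity} applies to $\X\to\cu\times\Bb$. In particular, each $X_b$ has a boundary $\partial X_b\to\cu$ at infinity, and the direct images under $\bm\pi$ commute with base change.

We write $\Lc_\Bb$, $\Lc_b$ and $\Lc_{h,b}$ for the sheaves on $\cu\times\Bb$ and on $\cu$ induced by $\Lc$ and $\Lc_h$. Thus
\[
\Lc_b=(p_*\Lambda)^W=(R^2\pi_{b*}\Z)^\Cc .
\]

\begin{lem}\label{lem:H0}
For every $b\in\Bb$ we have $H^0(\cu,\Lc_b)=H^0(\cu,\Lc_{h,b})=0$, and $\Gamma_b:=H^1(\cu,\Lc_b)$ is torsion-free. The map $p^*:\Gamma_b\to H^1(\tcu_b,\Lambda)$ is injective, and $\Gamma_b\otimes\Q=H^1(\tcu_b,\Lambda_\Q)^W$.
\end{lem}
\begin{proof}
Let $m\geq0$. The stalks of $\Lc_b$ are saturated in $\Lambda$. So a section of $\Lc_b/m$ gives a locally constant function $f:\tcu_b\to\Lambda/m$ such that $\alpha(f(y))=0$ whenever $\alpha(\lambda(y))=0$. On each irreducible component of $\tcu_b$, the section $\alpha(\lambda)$ of the ample bundle $p^*K$ has a zero. Hence $\alpha(f)=0$ for all roots $\alpha$. The roots generate the dual of $\Lambda$, so $f=0$.

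The case $m=0$ gives the vanishing of $H^0$, and the same argument applies to $\gfr_h$. The case $m>0$ shows that $\Gamma_b$ has no $m$-torsion. The last sentence follows because taking $W$-invariants is exact over $\Q$.
\end{proof}

\subsection{Integral equivariant cohomology}
Let $\hat\Cc=\Hom(\Cc,\C^*)=H^2(\Cc,\Z)$.

\begin{prop}\label{p:eqcoh}
For every $b\in\Bb$ we have $H^3(X_b,\Z)^\Cc=\Gamma_b$, and there is an exact sequence
\[
0\to H^1(\cu,\hat\Cc)\to H^3_\Cc(X_b,\Z)\to H^3(X_b,\Z)^\Cc\to0 .
\]
In particular, $H^3_\Cc(X_b,\Z)/\mathrm{torsion}=\Gamma_b$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:fibers} and the Leray spectral sequence, $H^3(X_b,\Z)=H^1(\cu,\Lc_{h,b})$. Consider the two spectral sequences for the equivariant sheaf cohomology group $H^1_\Cc(\cu,\Lc_{h,b})$. One identifies it with $H^1(\cu,\Lc_b)$, because $H^1(\Cc,-)$ vanishes on the stalks. The other identifies it with $H^1(\cu,\Lc_{h,b})^\Cc$, because $H^0(\cu,\Lc_{h,b})=0$. This proves the first claim.

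Let $\mathcal R^k$ be the $k$-th direct image of $\Z$ under $[X_b/\Cc]\to\cu$. Its stalks are the groups $H^k_\Cc(S_c,\Z)$. Since $\Cc$ is cyclic or $S_3$, we have $H^1(\Cc,\Z)=H^3(\Cc,\Z)=0$. The spectral sequence with terms $H^i(\Cc,H^j(S_c,\Z))$ and Lemma \ref{lem:fibers} give $\mathcal R^1=\mathcal R^3=0$ and an exact sequence
\[
0\to\hat\Cc\to\mathcal R^2\to\Lc_b\to0 .
\]
Hence $H^3_\Cc(X_b,\Z)=H^1(\cu,\mathcal R^2)$. As $H^0(\cu,\Lc_b)=0$, it remains to show that $H^2(\cu,\hat\Cc)\to H^2(\cu,\mathcal R^2)$ is injective.

Restriction to infinity maps $\mathcal R^2$ to the local system with stalks $A=H^2_\Cc(\partial S_0,\Z)$. This local system is constant: deforming $b$ to $0$ turns $\partial X_b$ into a bundle with connected structure group $S^1$. The map $\hat\Cc\to A$ is injective because $H^1(\partial S_0,\Z)=0$. Therefore the composite $\hat\Cc=H^2(\cu,\hat\Cc)\to H^2(\cu,\mathcal R^2)\to H^2(\cu,A)=A$ is injective.
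\end{proof}

The torsion subgroup of $H^3(\partial X_b,\Z)$ is $H^1(\cu,\Lambda_h/Q_h)$, and $\Gamma_b$ restricts into its subgroup $H^1(\cu,\Lambda/Q)$. The functor $H^1(\cu,-)$ is exact on constant coefficients. So the group defined in the introduction is
\begin{equation}\label{eq:GammaG}
\Gamma_{G,b}=\ker\big(\partial:\Gamma_b\to H^1(\cu,Z)\big).
\end{equation}
These groups are the stalks of the sheaf $\Gamma_G=\ker\big(R^1\pr_{\Bb*}\Lc_\Bb\to H^1(\cu,Z)\big)$.

\subsection{Periods}
Since $\partial S_c$ is a rational homology sphere, we have $R^2\pi_{b!}\Q=R^2\pi_{b*}\Q$, and $R^k\pi_{b!}\Q=0$ for $k=0,1,3$. Thus $H^3_c(X_b,\Q)\cong H^3(X_b,\Q)$. This gives a meaning to the cup product and to the periods for $b\in\Bbo$.

The functions $\varphi_\gamma$ are homogeneous of degree one in $t$. They and their differentials therefore define morphisms of sheaves
\[
\varphi:\Lc_b\to K,\qquad d\varphi:\Lc_b\to\Ub^*\otimes K .
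\]

\begin{prop}\label{p:periods}
\begin{enumerate}[label=\roman*)]
\item For $b\in\Bbo$ and $\gamma,\gamma'\in\Gamma_b$,
\[
\int_{X_b}\gamma\cup\gamma'=\pm\frac1{|W|}\int_{\tcu_b}(p^*\gamma\cup p^*\gamma').
\]
\item The period $\Pi_\gamma$ of a local section $\gamma$ of $R^1\pr_{\Bb*}\Lc_\Bb$ extends holomorphically to the whole domain of $\gamma$. After rescaling $\omega$ by a constant, $d\Pi_\gamma(b)$ is the image of $\gamma$ under $H^1(d\varphi):\Gamma_b\to V_b$, for every $b$ in this domain.
\end{enumerate}
\end{prop}
\begin{proof}
By \ref{S1} and the Leray--Hirsch theorem,
\begin{equation}\label{eq:LH}
H^3(\tilde X_b,\Z)=H^1(\tcu_b,\Z)\otimes\Lambda_h ,
\end{equation}
and $\psi^*$ restricts to $p^*$ on $\Gamma_b$. This holds for all $b$. For $b\in\Bbo$, the map $\psi$ is a proper map of degree $|W|$ between smooth threefolds. Up to sign, the cup product on \eqref{eq:LH} is the tensor product of the cup product of $\tcu_b$ with $(\ ,\ )$. This proves i).

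Integrate $\psi^*\Omega_b=\omega\wedge dz$ over the tube swept out by a $2$-cycle $\alpha\in Q_h$ along a loop $\ell\subset\tcu_b$. By \ref{S3}, the result is a fixed non-zero multiple of $\oint_\ell(\alpha,\lambda)$. Hence $[\psi^*\Omega_b]$ is that multiple of $[\lambda]\in H^1(\tcu_b,\tfr)$, and $\Pi_\gamma(b)$ is a fixed non-zero multiple of $\int_{\tcu_b}(p^*\gamma\cup[\lambda])$.

Up to sign, the class $(p^*\gamma\cup[\lambda])\in H^2(\tcu_b,\C)=H^1(\tcu_b,K_{\tcu_b})$ is the image of $p^*\gamma$ under $\mu\mapsto(\mu,\lambda)$. So it is the pullback of $H^1(\varphi)(\gamma)\in H^1(\cu,K)$. After rescaling $\omega$ we obtain
\[
\Pi_\gamma(b)=\tr H^1(\varphi)(\gamma),
\]
where $\tr:H^1(\cu,K)\to\C$ is the trace of Serre duality.

The right-hand side is defined on all of $\Bb$. Indeed, $\varphi$ is a morphism $\Lc_\Bb\to\pr_\cu^*K$ on $\cu\times\Bb$, and it induces $R^1\pr_{\Bb*}\Lc_\Bb\to\Oo_\Bb$. Represent $\gamma$ by a \v Cech cocycle $(\gamma_{ij})$. The derivative of $\varphi_{\gamma_{ij}}\circ b$ in a direction $\beta\in\Bb$ is $\langle d\varphi_{\gamma_{ij}}\circ b,\beta\rangle$. So $d\Pi_\gamma(\beta)$ is the Serre pairing of $H^1(d\varphi)(\gamma)$ with $\beta$.
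\end{proof}

\subsection{Mixed Hodge structures}
By Solomon's theorem \cite{Sol}, $\Omega^1_\cfr=(q_*\Omega^1_\tfr)^W$. Invariants commute with base change in characteristic zero. Hence, for all $b$,
\[
V_b=H^1(\tcu_b,\Oo\otimes\tfr)^W ,
\]
and $d\Pi$ is induced by the inclusion $\Lambda\subset\Oo\otimes\tfr$. Let $\tcu_b^{sn}$ be the seminormalization of the reduction of $\tcu_b$, and put
\[
\ufr_b=\ker\big(V_b\to H^1(\tcu_b^{sn},\Oo\otimes\tfr)\big).
\]

\begin{prop}\label{p:mhs}
For every $b\in\Bb$, the map $d\Pi$ induces an isomorphism
\[
H^3_\Cc(X_b,\C)/F^2\cong V_b/\ufr_b ,
\]
and $\Gamma_b\to V_b/\ufr_b$ is injective. For $b\in\Bbo$ we have $\ufr_b=0$, and $\Gamma_b$ is a lattice of rank $2n$ in $V_b$.
\end{prop}
\begin{proof}
We have $H^3_\Cc(X_b,\Q)=H^3(X_b,\Q)^\Cc$ as mixed Hodge structures (\cite[Lemma 4]{Beck2}). The isomorphism \eqref{eq:LH} is given by cup products with Chern classes of line bundles. So it is an isomorphism of mixed Hodge structures after a Tate twist. By Lemma \ref{lem:H0} and strictness, $\psi^*$ yields
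\[
H^3_\Cc(X_b,\Q)\cong H^1(\tcu_b,\Lambda_\Q)^W(-1).
\]
For a projective curve $Y$, the map $H^1(Y,\C)\to H^1(Y^{sn},\Oo)$ is surjective with kernel $F^1$. Moreover, $H^1(Y)$ has only the types $(0,0)$, $(0,1)$, $(1,0)$, so $F^1$ contains no non-zero rational class (\cite[\S10.3]{Del3}). Taking $W$-invariants proves the first assertion. For $b\in\Bbo$ the curve $\tcu_b$ is smooth, which proves the second.
\end{proof}

\begin{ex}
For $b=0$ we have $\Lc_b=0$. So $\Gamma_0=0$ and $\ufr_0=V_0$.

Next let $\gfr=\mathfrak{sl}_2$, and let the quadratic differential $b$ have exactly one multiple zero. If this zero is double, then $X_b$ has a node and $\ufr_b=0$. The intermediate Jacobian is an extension of an abelian variety by $\C^*$. If the zero is triple, then $\ufr_b=\C$, and the intermediate Jacobian is an abelian variety of dimension $n-1$.
\end{ex}

\section{Calabi--Yau orbifolds and singular Hitchin fibers}\label{s:hitchin}
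We use two facts about the moduli spaces.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} Each $\M^d$ is an irreducible normal quasi-projective variety of dimension $2n$. The map $\Hit$ is proper, with fibers of pure dimension $n$ (\cite[Theorem C]{dCFFM}).
\item\label{M2} A positive power of $\det R\Gamma(\cu,\ad E)^{-1}$ descends to an ample line bundle $\Theta_\M$ on $\coprod_d\M^d$ (\cite[Parts I and II]{Fal}).
\end{enumerate}

\subsection{Regular Higgs bundles}\label{ss:regular}
A Higgs bundle $(E,\phi)$ is \emph{regular} if $\phi(x)$ is regular for all $x\in\cu$. The choice of $L$ defines the Hitchin section $\epsilon:\Bb\to\M^0$. It consists of stable regular Higgs bundles with a fixed underlying bundle (\cite{Hit2}).

For $b\in\Bb$, the regular centralizer induces a group scheme $J_b$ on $\cu$ with Lie algebra $\Ub^*\otimes K$. It is the automorphism group scheme of every regular Higgs bundle over $b$. Twisting $\epsilon(b)$ by $J_b$-torsors identifies the smooth Picard stack of such torsors with the stack of regular Higgs bundles, in families over $\Bb$ (\cite{DG}, \cite[\S4.3]{Ngo}). By GAGA for $G$-bundles, we may compute with analytic torsors.

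Since $H^0(\cu,\Ub^*\otimes K)=0$, Lemmas \ref{lem:exp} and \ref{lem:H0} give the exact sequence
\begin{multline}\label{eq:les}
0\to Z\to H^0(\cu,J_b)\to\Gamma_b\xrightarrow{(d\Pi,\partial)}V_b\oplus H^1(\cu,Z)\\
\to H^1(\cu,J_b)\to H^2(\cu,\Lc_b)\to H^2(\cu,Z).
\end{multline}
By Proposition \ref{p:mhs}, $d\Pi$ is injective. So every regular Higgs bundle has automorphism group $Z$. Rigidifying by $Z$, we obtain a smooth commutative group algebraic space
\[
\Pc\to\Bb,\qquad\Pc_b=H^1(\cu,J_b),
\]
which need not be separated. Its stable points form an open subvariety of $\coprod_d\M^d$. Let $\Pc^0\subset\Pc$ be the Zariski-open union of the identity components of the fibers.

\begin{prop}\label{p:open}
All points of $\Pc^0$ are stable, so $\Pc^0$ is an open subvariety of $\M^0$. The map $d\Pi$ embeds $\Gamma_G$ as a closed Lagrangian submanifold of $T^*\Bb$. The exponential map induces an isomorphism $\Jc_G\cong\Pc^0$, which is symplectic up to a constant factor.
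\end{prop}
\begin{proof}
\emph{Stability.} Let $P\subset G$ be parabolic and $x\in\pfr$ regular in $\gfr$. By specialization from regular semisimple elements, the centralizer of $x$ in $\pfr$ has dimension at least $r$. So it equals the centralizer in $\gfr$. Since $Z_G(x)=Z\cdot Z_G(x)^\circ$, we get $Z_G(x)\subset P$.

Hence $J_b$ preserves every $\phi$-invariant parabolic reduction of a regular Higgs bundle $(E,\phi)$. If $(E,\phi)$ lies in $\Pc_b^0$, we can twist such a reduction along a path in $\Pc_b^0$. This deforms it to an invariant reduction of $\epsilon(b)$ with the same degree. As $\epsilon(b)$ is stable, so is $(E,\phi)$.

\emph{The lattice.} The map $e:T^*\Bb\to\Pc^0$, $v\mapsto\exp(2\pi iv)$, is a surjective local biholomorphism. Its kernel is \'etale over $\Bb$. It is also closed, being the preimage of $\epsilon(\Bb)\subset\M^0$. By \eqref{eq:les} and \eqref{eq:GammaG}, $d\Pi$ maps $\Gamma_{G,b}$ bijectively onto the fiber of this kernel at $b$. Thus $d\Pi$ identifies $\Gamma_G$ with $\ker e$. This submanifold is Lagrangian, since it is locally the graph of an exact form.

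\emph{The symplectic form.} The tangent space at a stable point is $\HH^1(C^\bullet)$, where
\[
C^\bullet=[\ad E\xrightarrow{\ad\phi}\ad E\otimes K]
\]
is placed in degrees $0$ and $1$. The symplectic form is Serre duality. The map $\Ub^*\otimes K\to C^\bullet$ given by the gradients is dual to $d\chi:C^\bullet\to\Ub[-1]$. Therefore
\begin{equation}\label{eq:transpose}
V_b\to\HH^1(C^\bullet)\quad\text{is, up to sign, the transpose of}\quad d\Hit .
\end{equation}
So, up to a constant rescaling of $v$, the point $e(v)$ is obtained from $\epsilon(b)$ by the Hamiltonian flow of $\Hit^*v$. The section $\epsilon$ is Lagrangian because its underlying bundle is fixed. These two facts imply that $e$ pulls the symplectic form back to a constant multiple of the canonical form on $T^*\Bb$.
\end{proof}

\subsection{The complement has codimension two}\label{ss:codim}
Let $\Bb^\heartsuit\subset\Bb$ be the open set of sections that do not map all of $\cu$ into the discriminant of $\Ub$.

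\begin{lem}\label{lem:heart}
The complement of $\Bb^\heartsuit$ has codimension at least two.
\end{lem}
\begin{proof}
Suppose that it contains an irreducible hypersurface $Y$. For each $x\in\cu$, the evaluation $ev_x:\Bb\to\Ub_x$ is linear and surjective. So $Y$ is a component of the preimage of the discriminant under $ev_x$, and is invariant under translation by $\ker ev_x$. These kernels span $\Bb$, because each system $|K^{d_j}|$ is base point free and defines a non-constant map. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:components}
There is a Zariski-open $\Bb^1\subset\Bb$, with complement of codimension at least two, such that each $b\in\Bb^1$ satisfies one of the following.
\begin{enumerate}[label=(\alph*)]
\item All Higgs bundles over $b$ are stable. The sequence \eqref{eq:les} induces an isomorphism $\pi_0(\Pc_b)\cong\pi_1(G)$, which is given by the degree.
\item We have $g=2$ and $r=1$, and $b=a^2$ for a $1$-form $a$ with simple zeros. In this case $\pi_0(\Pc_b)\cong\Z$. The stable points of $\Pc_b$ of degree zero form $\Pc_b^0$. For $G=PGL_2$, those of non-zero degree form the two components $\pm1$.
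\end{enumerate}
\end{lem}
\begin{proof}
The torus $\hat T=\Hom(\Lambda,\C^*)$ is a maximal torus of the simply-connected dual group, whose center is $\hat Z=\Hom(\Lambda/Q,\C^*)$. For $b\in\Bb^\heartsuit$, let $\cu^\circ\subset\cu$ be the complement of the branch points of $p$, and $\rho:\pi_1(\cu^\circ)\to W$ the monodromy. Call $b$ \emph{special} if there are $\kappa\in\hat T-\hat Z$ and a homomorphism $\eta:\pi_1(\cu)\to\hat Z$ such that
\[
\rho(\ell)\kappa=\eta(\ell)\kappa\qquad\text{for all }\ell\in\pi_1(\cu^\circ).
\]

\emph{Step 1: the dimension of the special locus.} By Steinberg's connectedness theorem \cite{Ste}, the stabilizer $W_\kappa$ is the reflection group of the proper subsystem $R_\kappa=\{\alpha\mid\kappa(\alpha^\vee)=1\}$. If $b$ is special, the image of $\rho$ normalizes $W_\kappa$. The induced homomorphism $\bar\rho$ to $N_W(W_\kappa)/W_\kappa$ factors through $\eta$. So it is defined on $\pi_1(\cu)$ and has abelian image. There are only finitely many pairs $(W_\kappa,\bar\rho)$.

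Twist $K\times_{\C^*}\tfr/W_\kappa$ by $\bar\rho$, and choose generators of $\C[\tfr]^{W_\kappa}$ that are eigenvectors for $\bar\rho$. This gives a bundle $\Ub'\cong\bigoplus_jK^{e_j}\otimes\xi_j$, where the $e_j$ are the degrees of $W_\kappa$ and the $\xi_j$ are torsion line bundles. The section $b$ lifts along the finite map $\Ub'\to\Ub$ over $\cu^\circ$, hence over $\cu$. By Riemann--Roch,
\[
h^0(\Ub')\leq(r+|R_\kappa|)(g-1)+r,\qquad\text{whereas}\qquad n=(r+|R|)(g-1).
\]
The span of $R-R_\kappa$ is stable under all reflections, so it is $\tfr^*$. Hence $|R|-|R_\kappa|\geq2r$, and the special locus has codimension at least $r(2g-3)$.

This is at least two unless $g=2$ and $r=1$. In that case $n=3$ and $\Ub'=K\otimes\xi$, and $h^0(\Ub')=1$ unless $\xi$ is trivial. So the only divisor in the closure of the special locus is the cone of squares of $1$-forms. We obtain $\Bb^1$ from $\Bb^\heartsuit$ by removing all other components of this closure and, if $g=2$ and $r=1$, the squares of $1$-forms with a multiple zero.

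\emph{Step 2: non-special points satisfy (a).} An invariant reduction to a proper parabolic subgroup would force $\rho$ into the Weyl group of a proper Levi subgroup. This group fixes a subtorus of $\hat T$ of positive dimension, so $b$ would be special. Hence there are no such reductions, and all Higgs bundles over $b$ are stable.

Let $\Lambda_\rho$ and $\hat T_\rho$ be the local systems on $\cu^\circ$ defined by $\rho$. The group $H^2(\cu,\Lc_b)=H^2_c(\cu^\circ,\Lambda_\rho)$ is dual to $H^0(\cu^\circ,\hat T_\rho)=\hat Z$. So $H^2(\cu,\Lc_b)=\Lambda/Q$.

Next, the composite $H^1_c(\cu^\circ,\Lambda_\rho)\to\Gamma_b\to H^1(\cu,\Lambda/Q)$ is Poincar\'e dual to $H^1(\cu,\hat Z)\to H^1(\cu^\circ,\hat T_\rho)$. An element $\eta$ of the kernel of the latter has the form $\eta(\ell)=\rho(\ell)\kappa/\kappa$. As $b$ is not special, $\kappa$ is central and $\eta=1$. Thus $\partial:\Gamma_b\to H^1(\cu,Z)$ is surjective, and \eqref{eq:les} gives
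\[
\pi_0(\Pc_b)=\ker(\Lambda/Q\to Z)=\pi_1(G).
\]
For $\mu\in\Lambda_G$, consider the torsor with clutching function $z^\mu$ at a point of $\cu^\circ$. With compatible orientations, it represents the component $\mu$ and changes the degree by $\mu$. This proves (a).

\emph{Step 3: squares in genus two.} Represent a regular Higgs bundle over $a^2$ by a rank two bundle $F$ with eigenvalues $\pm a$. Its only invariant line subbundles are the two eigenbundles $L_\pm$, and $F/(L_+\oplus L_-)$ has length two. Equivalently, $F$ is the direct image of a line bundle on two copies of $\cu$ glued at the two zeros of $a$.

The components of $\Pc_b$ are therefore labelled by $k=\deg L_+-\deg L_-$. Here $k\equiv\deg F$ modulo $2$. For $PGL_2$ all integers occur, and for $SL_2$ all even integers. Stability means $\deg L_\pm<\frac12(\deg L_++\deg L_-+2)$, that is, $|k|\leq1$. This proves (b).
\end{proof}

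\begin{lem}\label{lem:nonreg}
The stable Higgs bundles which are not regular form a subset of codimension at least two in $\M^d$.
\end{lem}
\begin{proof}
Suppose that $D$ is a prime divisor of such points. We work on the stack of stable Higgs bundles, which is smooth and Deligne--Mumford. By \ref{M1}, $\dim\Hit(D)\geq n-1$. So a general point $m=(E,\phi)$ of $D$ lies over $\Bb^\heartsuit$, and $d\Hit$ has rank at least $n-1$ at $m$.

The kernel $I$ of $\ad\phi$ is a subbundle of $\ad E$ of rank $r$, and $H^0(I)=0$ by stability. The gradients define an injection $\Ub^*\otimes K\to I$. Its cokernel has finite length $l$ and is supported exactly at the non-regular points of $\phi$. So the kernel of $V_b\to H^1(I)$ has dimension $l$. The map \eqref{eq:transpose} factors through $H^1(I)$, hence $l=1$.

Thus $\phi$ has a unique non-regular point $x$, and
\[
H^0(I(x))\subset\bigoplus_jH^0\big(K^{1-d_j}(2x)\big).
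\]
The right-hand side vanishes unless $g=2$ and $x$ is a Weierstrass point. In that case it has dimension one.

Take a versal family $(\phi_{m'})_{m'\in U}$ at $m$, and trivialize the bundles near $x$. Consider the map
\[
f:G\times U\to\gfr,\qquad(u,m')\mapsto\Ad_u\phi_{m'}(x).
\]
The cokernel of $df$ at $(1,m)$ is the cokernel of $\HH^1(C^\bullet)\to\coker\ad\phi(x)$. It injects into $\HH^2(C^\bullet(-x))=H^0(I(x))^*$. Recall that the non-regular elements have codimension three in $\gfr$ (\cite{Vel}).

Suppose first that $H^0(I(x))=0$. Then $f$ is a submersion at $(1,m)$, and it remains one if we let $x$ vary. So the pairs $(m',x')$ with $\phi_{m'}(x')$ non-regular have codimension three in $U\times\cu$ near $(m,x)$. Their projection to $U$ has codimension at least two. But it contains $D$ near $m$, since $x$ is the only non-regular point of $\phi$. This is a contradiction.

Otherwise $x$ is a Weierstrass point for general $m\in D$, so $x$ is constant on $D$. The map $f$ has corank at most one at $(1,m)$. The preimage of the non-regular locus then has codimension at least two near $(1,m)$. As it contains $G\times D$, this is again a contradiction.
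\end{proof}

For $d\neq0$, let $\Pc^d\subset\Pc$ be the set of stable points of degree $d$ over $\Bb^1$. For $d=0$ we keep the group $\Pc^0$ over all of $\Bb$.

\begin{prop}\label{p:codim}
Let $d\in\pi_1(G)$.
\begin{enumerate}[label=\roman*)]
\item The complement of $\Pc^d$ in $\M^d$ has codimension at least two.
\item If $\Pc^d_b$ is compact and non-empty, then it is the whole fiber of $\M^d$ over $b$.
\item For every non-empty Zariski-open $B\subset\Bb$, restriction $\Pic(\Pc^d)\to\Pic(\Pc^d|_B)$ is an isomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
i) By \ref{M1}, the general point of a prime divisor in $\M^d$ lies over $\Bb^1$. Strictly semistable points over $\Bb^1$ occur only in case (b) of Lemma \ref{lem:components}. They have the form $(\xi\oplus\xi^{-1},\mathrm{diag}(a,-a))$ with $\deg\xi=0$, so they form a set of dimension $4$, while $\dim\M^d=6$. Thus the general point of the divisor is stable. It is regular by Lemma \ref{lem:nonreg}, and it lies in $\Pc^d$ by Lemma \ref{lem:components}.

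ii) For general $b$, the set $\Pc_b^d$ is a torsor under the compact connected group $\Jc_{G,b}$, by Proposition \ref{p:mhs}. It is dense in the Hitchin fiber by i) and \ref{M1}, so it equals that fiber. Hence the general fiber of $\Hit$ is connected. By Stein factorization all fibers are connected. A compact open subset of a fiber is therefore empty or the whole fiber.

iii) The morphism $\Pc^d\to\Bb$ is smooth. Its fibers are connected, except in case (b) for $d\neq0$. In that case the two components are exchanged along a path from $a$ to $-a$. So the preimage of any prime divisor of $\Bb$ is a prime divisor, and it is principal because $\Bb$ is an affine space.
\end{proof}

\subsection{Theta functions}\label{ss:theta}
Put $\Bb'=\Bbo\cap\Bb^1$. For $b\in\Bb'$, the group $\Pc_b$ is projective and has $N=|\pi_1(G)|$ components. We write $[m]$ for multiplication by $m$.

We shall use the following description of regular Higgs bundles on the cameral curve (\cite{DG}, \cite[\S2.4]{Ngo}). A regular element $x\in\gfr$ and a point of $\tfr$ over $\chi(x)$ determine a Borel subalgebra containing $x$. Hence the pullback of a regular Higgs bundle to $\tcu_b$ has a canonical Borel reduction, and so an associated bundle for the adjoint torus $T=\Lambda\otimes\C^*$. Twisting by a $J_b$-torsor twists this $T$-bundle through a $W$-equivariant homomorphism $p^*J_b\to T$. The resulting homomorphism
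\begin{equation}\label{eq:ab}
\Pc_b^0\to\Pic^0(\tcu_b)\otimes\Lambda
\end{equation}
has as its differential the inclusion $V_b\subset H^1(\tcu_b,\Oo\otimes\tfr)$. This holds for every $b\in\Bb$.

\begin{lem}\label{lem:theta}
Let $b\in\Bb'$. Then $[m]^*\Theta_\M=\Theta_\M^{m^2}$ in $\Pic(\Pc_b)\otimes\Q$ for all $m\in\Z$. The Chern class of $\Theta_\M$ on $\Pc_b^0=V_b/\Gamma_{G,b}$ is proportional to the cup product of $X_b$.
\end{lem}
\begin{proof}
Regular Higgs bundles for the adjoint group have no automorphisms. So $\cu\times\Pc_b$ carries a universal adjoint Higgs bundle $\mathbb E$. It is the twist of $\epsilon(b)$ by a torsor $\mathbb P$ under the adjoint form of $J_b$, and $[m]^*\mathbb P\cong\mathbb P^m$.

The associated $T$-bundle on $\tcu_b\times\Pc_b$ has first Chern class
\[
\tau_0+\tau_1\in\Pic(\tcu_b\times\Pc_b)\otimes\Lambda_\Q ,
\]
where $\tau_0$ comes from $\epsilon(b)$ and $\tau_1$ from $\mathbb P$. The class $\tau_1$ is $W$-invariant, and $[m]^*\tau_1=m\tau_1$.

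We claim that $\tau_0$ is pulled back from $\cu$. The bundle underlying $\epsilon(b)$ has a Borel reduction for which $\phi$ takes values in $y+\bfr$, with $y$ a sum of negative simple root vectors. Suppose that a Borel subalgebra $\bfr'$ contains an element of $y+\bfr$. Choosing a Cartan subalgebra in $\bfr\cap\bfr'$, we see that $\bfr'$ contains all negative simple root spaces. So $\bfr'$ is opposite to $\bfr$. The canonical reduction on $\tcu_b$ is therefore everywhere opposite to one pulled back from $\cu$, which proves the claim.

Let $\pr$ and $\tilde\pr$ be the projections of $\cu\times\Pc_b$ and $\tcu_b\times\Pc_b$ to $\Pc_b$. By Grothendieck--Riemann--Roch, the following holds in $\Pic(\Pc_b)\otimes\Q$:
\[
c_1(R\pr_*\ad\mathbb E)=\pr_*\mathrm{ch}_2(\ad\mathbb E)=\frac1{2|W|}\,\tilde\pr_*\sum_{\alpha\in R}\alpha(\tau_0+\tau_1)^2 .
\]
The quadratic form $\sum\alpha^2$ is a multiple of $(\ ,\ )$. The term $(\tau_0,\tau_0)$ vanishes because $\tau_0$ comes from a curve. The class $p_*\tau_1$ is $W$-invariant and $\Lambda_\Q^W=0$, so $p_*\tau_1=0$. By the claim and the projection formula, $\tilde\pr_*(\tau_0,\tau_1)=0$. Hence $\Theta_\M$ is a fixed rational multiple of $\tilde\pr_*(\tau_1,\tau_1)$. This proves the first assertion.

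On $\tcu_b\times\Pc_b^0$, the cohomology class of $\tau_1$ has no K\"unneth component of type $(2,0)$. By \eqref{eq:ab}, its $(1,1)$-component is the map $\pm p^*:\Gamma_{G,b}\to H^1(\tcu_b,\Lambda)$. Therefore $\tilde\pr_*(\tau_1,\tau_1)$ is the alternating form $\pm2\int_{\tcu_b}(p^*\gamma\cup p^*\gamma')$. Now apply Proposition \ref{p:periods} i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
i) Over $\Bbo$, the $\Oo$-linear extension of $d\Pi$ identifies the intermediate Jacobian fibration with $T^*\Bbo/\Gamma_G$, by Proposition \ref{p:mhs}. The other assertions are contained in Propositions \ref{p:periods}, \ref{p:open} and \ref{p:codim}.

The isomorphism $\Jc_G\cong\Pc^0$ gives $\Jc_G$ an algebraic structure. Over $\Bbo$ it is that of a polarized abelian scheme, which is determined by the variation of Hodge structures (\cite[4.4.3]{Del2}). The extension is unique, because a biholomorphism of smooth varieties that is algebraic on a dense Zariski-open set is algebraic.

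ii) The homomorphism \eqref{eq:ab} has finite kernel. The map $\Pic^0(\tcu_b)\to\Pic^0(\tcu_b^{sn})$ has unipotent kernel and semi-abelian target (\cite[\S9.2]{BLR}). Hence $\ufr_b$ is the Lie algebra of the unipotent radical of $\Pc_b^0$. The quotient by this radical is $V_b/(\ufr_b+\Gamma_{G,b})$. By Proposition \ref{p:mhs}, this is the group \eqref{eq:J2}.

If $X_b$ is smooth, then $\bm\pi$ is topologically locally trivial near $b$, since it is trivial at infinity. So the discrete subgroup $\Gamma_{G,b}\subset V_b$ has rank $2n$, and $\Jc_{G,b}$ is compact. Its unipotent radical is then trivial, and it equals $\Hit^{-1}(b)$ by Proposition \ref{p:codim} ii).

iii) By Lemma \ref{lem:theta}, the bundle $\Theta_\M\otimes[-1]^*\Theta_\M$ has the required properties over $\Bb'$, and hence over $\Bbo$ by continuity. Let $\Theta$ be any bundle with these properties. There are $s,s'>0$ such that $\mathcal F=\Theta^s\otimes\Theta_\M^{-s'}$ has trivial Chern class on the fibers over $\Bb'$. On each of these fibers $\mathcal F$ is also symmetric up to torsion, hence it is torsion.

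For each $m$, the set of $b\in\Bb'$ at which $\mathcal F^m$ is trivial on the fiber is closed. As $\Bb'$ is not a countable union of proper closed subsets, some $\mathcal F^m$ with $m>0$ is trivial on all these fibers. By the seesaw theorem and $\Pic(\Bb')=0$, it is trivial over $\Bb'$. By Proposition \ref{p:codim} iii), it is trivial on $\Pc^0$.

So $\Theta$ and $\Theta_\M$ have a common positive power on $\Jc_G=\Pc^0$. By normality and Proposition \ref{p:codim} i),
\[
H^0(\Pc^0,\Theta_\M^k)=H^0(\M^0,\Theta_\M^k)\qquad\text{for all }k .
\]
Since $\Hit$ is proper over the affine variety $\Bb$ and $\Theta_\M$ is ample, $\M^0$ is the $\Proj$ of this ring. Passing to a Veronese subring does not change $\Proj$, which completes the proof.
\end{proof}

\subsection{The other degrees}
To obtain the remaining components, we keep the period map at the level of sheaves on $\cu$. Define
\begin{equation}\label{eq:deligne}
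\Dc_b=\HH^2\Big(\cu,\ \big[(R^2\pi_{b*}\Z)^\Cc\xrightarrow{(d\varphi,\partial)}(\Ub^*\otimes K)\oplus Z\big]\Big),
\end{equation}
where the complex is placed in degrees $0$ and $1$. This involves only the fiberwise periods of $\X$ and restriction to infinity. The group $\Dc_b$ contains $\Jc_{G,b}$. The groups $\Dc_b$ form a complex manifold $\Dc\to\Bb$, which need not be Hausdorff. Its charts are the translates of $\Jc_G$ by local sections of $R^2\pr_{\Bb*}$ of the same complex on $\cu\times\Bb$.

\begin{rem}
Let $\Cc=1$, let $G$ be adjoint and let $b\in\Bb'$. Then $H^3(X_b)$ is pure and $H^4(X_b,\Z)=H^2(\cu,\Lc_b)$ is finite. So the Deligne--Beilinson cohomology group $H^4_{\mathcal D}(X_b,\Z(2))$ is isomorphic to $H^3(X_b,\R/\Z)=H^1(\cu,\Lc_b\otimes\R/\Z)$. By the five lemma, the map $\Lc_b\otimes\R\to\Ub^*\otimes K$ identifies this group with $\Dc_b$. We therefore regard \eqref{eq:deligne} as a version of Deligne cohomology for all members of the family.
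\end{rem}

\begin{thm}\label{thm:deligne}
Let $g\geq2$ and let $G$ be any simple group.
\begin{enumerate}[label=\roman*)]
\item There is an isomorphism $\Dc\cong\Pc$ over $\Bb$ extending $\Jc_G\cong\Pc^0$. In particular, for every $b\in\Bb$, the group $\Dc_b$ parametrizes all regular $G$-Higgs bundles over $b$.
\item For $0\neq d\in\pi_1(G)$, let $\Dc^d\subset\Dc|_{\Bb^1}$ be the union of the following components of the fibers: the component $d\in\pi_0(\Dc_b)$ in case (a) of Lemma \ref{lem:components}, and the components $\pm1$ in case (b). Let $\Theta$ be as in Theorem \ref{thm:main}. Then $[N]^*\Theta$ extends uniquely from $\Dc^d|_{\Bb'}$ to an algebraic line bundle $\Theta_d$ on $\Dc^d$, and
\[
\M^d\;\cong\;\Proj\bigoplus_{k\geq0}H^0(\Dc^d,\Theta_d^k)\qquad\text{over the whole of }\Bb .
\]
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem:exp}, the complex in \eqref{eq:deligne} is quasi-isomorphic to $J_b[-1]$, and likewise on $\cu\times\Bb$. This proves i).

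Under this isomorphism $\Dc^d=\Pc^d$, by Lemma \ref{lem:components}. Its algebraic structure is again intrinsic, since $[N]:\Dc^d\to\Jc_G$ is a finite \'etale cover over $\Bb'$. The extension $\Theta_d$ exists and is unique by Proposition \ref{p:codim} iii).

We have seen that $\Theta^s\cong\Theta_\M^{s'}$ on $\Pc^0$ for some $s,s'>0$. By Lemma \ref{lem:theta}, the bundle $\Theta_d^s\otimes\Theta_\M^{-N^2s'}$ is torsion on each fiber of $\Pc^d$ over $\Bb'$. As in the proof of Theorem \ref{thm:main} iii), it is then torsion on $\Pc^d$. The claim follows from \ref{M1}, \ref{M2} and Proposition \ref{p:codim} i).
\end{proof}

\end{document}
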